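\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Quasi-geostrophic equations with discontinuous data]
{Super-critical quasi-geostrophic equations with discontinuous data: smoothing effect and well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dissipative quasi-geostrophic equation in $\bR^2$ in the whole super-critical range $0<\gamma<1$. The initial data are piecewise smooth and have jumps of any size across smooth curves, so they lie far below the scaling invariant regularity. We prove that the solution becomes smooth at once, at the optimal rate, and that it is unique and stable among all entropy solutions. After a sufficiently large dilation of the data, the smooth solution is global.
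\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{qg}
\left\{\begin{array}{ll}
\theta_t+u\cdot\nabla\theta+\Lambda^\gamma\theta=0\quad&\text{in }(0,\infty)\times\bR^2,\\
\theta(0,x)=\theta_0(x)&x\in\bR^2,
\end{array}\right.
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $u=\cR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta$. The equation describes the surface temperature of a rapidly rotating stratified fluid, and it is a standard model for the 3D Navier--Stokes equations. It is invariant under the scaling
\begin{equation}\label{scaling}
\theta(t,x)\mapsto\lambda^{\gamma-1}\theta(\lambda^\gamma t,\lambda x).
\end{equation}

Global weak solutions were constructed by Resnick \cite{resnick}. In the critical case $\gamma=1$ the maximum principle controls an invariant norm, and global regularity was proved by Kiselev, Nazarov and Volberg \cite{knv} and by Caffarelli and Vasseur \cite{cv}. Even there, uniqueness for rough data is delicate; see \cite{yuz} for a recent generic result.

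In the super-critical case $\gamma<1$, the local theory stops at the spaces left invariant by \eqref{scaling}. Miura \cite{miura} and Ju \cite{ju} proved local well-posedness in $H^{2-\gamma}$, and Dong \cite{dong} showed that these solutions gain derivatives at the same rate as solutions of the linear equation. For invariant Besov spaces we refer to \cite{cmz,hk}, and for conditional and near-critical regularity to \cite{cw,czv}. All these spaces consist of H\"older continuous functions. Below them the known results are mostly negative. C\'ordoba and Mart\'inez-Zoroa \cite{cmzor} found data in super-critical Sobolev spaces which lose regularity at once. Mengual and Solera \cite{ms} proved non-uniqueness with a force. For the linear equation with a prescribed divergence free drift, bounded solutions need not even stay continuous \cite{svz}.

The rough data of main physical interest are temperature fronts. Without dissipation, a front between two constant temperatures is governed by a well-posed contour equation \cite{rodrigo,gancedo,ccg}. Thin smooth fronts were constructed in an analytic setting in \cite{fr}, and low regularity solutions with regular level sets were obtained for less singular velocities in \cite{jz}. For \eqref{qg} with $\gamma<1$ and a general front, we know of no result giving either uniqueness or smoothness.

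We prove both, for every $\gamma\in(0,1)$. Theorem \ref{thm1} states that a piecewise smooth datum with non-vanishing jumps generates a classical solution, which satisfies $\|\nabla^j\theta(t)\|_{L^\infty}\sim t^{-j/\gamma}$. The jump may be large and may vary along the front. Theorem \ref{thm2} gives uniqueness and stability in a class which contains all vanishing viscosity limits. Theorem \ref{thm3} gives global smooth solutions with arbitrarily large jumps. These data belong to $H^s$ only for $s<1/2$, whereas the critical exponent is $2-\gamma$. We do not settle the global regularity problem for general large data, which remains open.

The result is not a perturbation of the linear theory. At time $t$ the front has thickness $t^{1/\gamma}$, and the flow may have moved it by a distance of order $t$, which is much larger. The Reynolds number of the front, $t^{1-1/\gamma}$, tends to infinity as $t\to0$. Moreover, $\|\nabla\theta(t)\|_{L^\infty}$ is not integrable, by a power, so the usual energy estimate for the difference of two solutions gives nothing.

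The proof has three parts. We first build approximate solutions of arbitrary accuracy which are smooth along a moving curve. We then compare any solution with all the translates of the approximate one across the front. Because the temperature is monotone across the front, the most singular term becomes a commutator, and the growth rate $t^{-1/\gamma}$ is replaced by an integrable one. Finally, the dissipation turns high accuracy in $L^2$ into smoothness.

Several ingredients have a history. Tangential regularity goes back, in fluid mechanics, to Chemin \cite{chemin}; see \cite{danchin,sueur} for viscous vortex patches. Our use of high order approximate solutions is modeled on \cite{grenier}. The comparison functional is a moving version of Arnold's \cite{arnold}, and is related to the weighted distances of \cite{wp,fh}. Written as an average of Kruzhkov's entropies \cite{kruzhkov} over translations, it is close to the metrics of \cite{bbl}.

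The paper is arranged as follows. Section \ref{main} contains the statements, and Section \ref{prelim} the notation and basic estimates. Approximate solutions are constructed in Section \ref{approx}, and the stability estimate is proved in Section \ref{stab}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{smooth}, and Theorem \ref{thm3} in Section \ref{global}. The proofs of Lemmas \ref{lemcomm} and \ref{lemweight} are postponed to Section \ref{comm}.

\section{Main theorems}\label{main}

From now on $0<\gamma<1$. Let $G(t)$ be the kernel with Fourier transform $e^{-t|\xi|^\gamma}$. We recall the small data result in the critical space.

\begin{proposition}[\cite{miura,dong}]\label{prop0}
There is $\epsilon_0>0$ with the following property. If $\theta_0\in H^{2-\gamma}$ and $\|\theta_0\|_{\dot H^{2-\gamma}}<\epsilon_0$, then \eqref{qg} has a unique solution in $C_b([0,\infty);H^{2-\gamma})\cap L^2_{\rm loc}([0,\infty);H^{2-\gamma/2})$. It is smooth for $t>0$, and $t^{\beta/\gamma}\|\theta(t)\|_{\dot H^{2-\gamma+\beta}}$ is bounded for every $\beta\ge0$.
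\end{proposition}

Let $\Gamma$ be a non-empty finite union of disjoint smooth simple closed curves. We call $\theta_0$ a \emph{front datum} if, on each component of $\bR^2\setminus\Gamma$, it coincides with a function in $C_c^\infty(\bR^2)$, and if its jump across $\Gamma$ vanishes nowhere. Let $n$ be the unit normal pointing toward the larger value, and let $J>0$ be the jump. Then
\begin{equation}\label{grad0}
\nabla\theta_0-Jn\,\delta_\Gamma\in L^1\cap L^\infty .
\end{equation}
An example is $g1_\Omega$, where $\Omega$ is a smooth bounded domain and $g$ is a smooth function without zeros on $\partial\Omega$.

\begin{theorem}\label{thm1}
Let $\gamma\in(0,1)$ and let $\theta_0$ be a front datum. There are $T>0$ and a bounded solution $\theta\in C([0,T];L^2)$ of \eqref{qg} which belongs to $C^1((0,T];H^m)$ for every $m$. For all integers $j\ge1$, all $s\ge1$ and $0<t\le T$,
\begin{gather}
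C_j^{-1}t^{-j/\gamma}\le\|\nabla^j\theta(t)\|_{L^\infty}\le C_jt^{-j/\gamma},\label{rate1}\\
\|\theta(t)\|_{\dot H^s}\le C_st^{-(s-1/2)/\gamma}.\label{rate2}
\end{gather}
Moreover, there are diffeomorphisms $\Phi(t)$ of $\bR^2$ such that, for every $j$ and $\epsilon>0$,
\begin{equation}\label{profile}
\|\Phi(t)-\mathrm{id}\|_{C^j}+\|\theta(t)\circ\Phi(t)-G(t)*\theta_0\|_{L^\infty}\le C_{j,\epsilon}t^{1-\epsilon}.
\end{equation}
\end{theorem}

We next describe the uniqueness class. A distributional solution $\theta\in L^\infty((0,T);L^2\cap L^\infty)$ is an \emph{entropy solution} with datum $\theta_0$ if $\theta(t)\to\theta_0$ in $L^2$ as $t\to0$ and
\begin{equation}\label{entropy}
\frac d{dt}\int\beta(\theta-g)\,dx\le-\int\beta'(\theta-g)\,(g_t+u\cdot\nabla g+\Lambda^\gamma g)\,dx
\end{equation}
in $\mathcal D'(0,T)$. Here $g\in C^1((0,T);H^3)$ is arbitrary, and $\beta\in C^2(\bR)$ is any convex function with $\beta(0)=\beta'(0)=0$.

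\begin{remark}\label{rement}
Solutions in $C^1((0,T);H^3)$ satisfy \eqref{entropy}, because $u$ is divergence free and $\int\beta'(\psi)\Lambda^\gamma\psi\,dx\ge0$ (see \cite{cc}).

Every datum in $L^2\cap L^\infty$ has a global entropy solution. Indeed, mollify the datum and add $\delta\Delta\theta$ to the right side of \eqref{qg}. The solutions satisfy \eqref{entropy} up to an error $O(\delta)$, and they are bounded in $L^\infty_t(L^2\cap L^\infty)\cap L^2_t\dot H^{\gamma/2}$. Testing the inequality for $\theta^2$ with a cutoff shows that their $L^2$ tails are uniformly small. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2((0,T)\times\bR^2)$ for each $T$, which suffices to pass to the limit in \eqref{entropy}. The datum is attained strongly by the energy inequality. Thus every vanishing viscosity limit is an entropy solution.
\end{remark}

\begin{theorem}\label{thm2}
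The solution in Theorem \ref{thm1} is the only entropy solution on $(0,T)$ with datum $\theta_0$. More generally, let $\tilde\theta$ be an entropy solution on $(0,T)$ with any datum $\tilde\theta_0$. Then, for almost every $t\in(0,T)$,
\begin{equation}\label{holder}
\|\tilde\theta(t)-\theta(t)\|_{L^2}\le C\|\tilde\theta_0-\theta_0\|_{L^2}^{\delta},
\end{equation}
where $C,\delta>0$ depend only on $\gamma$, $\theta_0$ and a bound for $\tilde\theta$ in $L^\infty_t(L^2\cap L^\infty)$.
\end{theorem}

No geometric structure is assumed for $\tilde\theta_0$ or $\tilde\theta$. Our last result is global in time.

\begin{theorem}\label{thm3}
Let $\gamma\in(0,1)$ and let $\theta_0$ be a front datum. There is $\kappa_0>0$ such that, for each of the data
$$
\kappa\theta_0\quad(0<\kappa\le\kappa_0),\qquad
\theta_0(\cdot/L)\quad(L\ge\kappa_0^{-1/(1-\gamma)}),
$$
the problem \eqref{qg} has a unique global entropy solution, and this solution is smooth for all $t>0$.
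\end{theorem}

\begin{remark}
The data in Theorem \ref{thm3} have infinite norm in $H^{2-\gamma}$ and in $C^{1-\gamma}$, and those of the second family have jumps of any prescribed size. The assumption $J>0$ is used for the stability estimate. We do not know whether the theorems hold when the jump changes sign.
\end{remark}

\section{Notation and preliminary estimates}\label{prelim}

For later use in Section \ref{global}, we treat \eqref{qg} with the velocity
$$
u=\cU\theta,\qquad\cU=\kappa\cR^\perp,\qquad0<\kappa\le1.
$$
No constant or existence time below depends on $\kappa$. We always take $0<t\le1$ and write
$$
w=t^{1/\gamma},\qquad a=\frac1{1+\gamma},\qquad\ell_0(t,x)=w+\min\{\operatorname{dist}(x,\Gamma),1\}.
$$

Let $d$ be the signed distance to $\Gamma$, with $\nabla d=n$ on $\Gamma$, and let $\pi$ be the nearest point projection. Fix $r\in(0,1/3)$ such that both are smooth in $\{|d|<3r\}$, and such that $n(y)\cdot n(y')\ge1/2$ for $y,y'\in\Gamma$ with $|y-y'|\le r$. A function $h$ on $\Gamma$ is identified with $h\circ\pi$. Take $\chi\in C_c^\infty(-2r,2r)$ with $0\le\chi\le1$ and $\chi=1$ on $[-r,r]$. Set
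$$
X=\chi(d)\nabla d,
$$
extended by zero, and let $\Psi_s$ be the flow of $X$. For a function $h$ on $\Gamma$ define
$$
\Phi_h(x)=\Psi_{h(\pi x)}(x),
$$
with $\Phi_h(x)=x$ outside the support of $X$. Since $\pi\circ\Psi_s=\pi$, the map $\Phi_h$ is a diffeomorphism with inverse $\Phi_{-h}$, and it commutes with $\Psi_s$. In particular,
\begin{equation}\label{inv}
D\Phi_h\,X=X\circ\Phi_h.
\end{equation}
For an operator $P$ we put $P^hf=\big(P(f\circ\Phi_h^{-1})\big)\circ\Phi_h$.

Vector fields are identified with first order operators. Let $\cV$ be the set of time independent smooth vector fields which are tangent to $\Gamma$ and bounded with all their derivatives. It contains $dX$, the fields $\chi(d)d\,\partial_i$ and $(1-\chi(d))\partial_i$, and
$$
Z_i=\partial_i-X_i\,X\cdot\nabla,\qquad i=1,2.
$$
A \emph{word} is a finite, possibly empty, product of elements of $\cV\cup\{w\partial_1,w\partial_2\}$.

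Let $\cA$ be the space of functions $f$, continuous from $(0,1]$ to every $H^k$, such that
$$
\|Wf(t)\|_{L^p}\le C_{W,p,\epsilon}\,t^{-\epsilon}
$$
for all words $W$, all $p\in[2,\infty)$ and all $\epsilon>0$. Let $\cB$ be the space of functions on $\bR^2$ or on $\Gamma$, continuous from $(0,1]$ to every $C^k_b$, whose $C^k$ norms are $O(t^{-\epsilon})$ for all $k$ and $\epsilon>0$. The same symbols are used for vectors and matrices.

For $p>2$ we have $\|f\|_{L^\infty}\le Cw^{-2/p}(\|f\|_{L^p}+\|w\nabla f\|_{L^p})$. Taking $p$ large, we get for $f\in\cA$
\begin{equation}\label{point}
|Wf|\le Ct^{-\epsilon},\qquad|\nabla^jf|\le Ct^{-\epsilon}\ell_0^{-j}.
\end{equation}
Thus $\cA$ is an algebra, and $\cB\cA\subset\cA$. If $h\in t\cB$, then $\Phi_h-\mathrm{id}\in t\cB$, so all derivatives of $\Phi_h^{\pm1}$ of positive order are bounded uniformly in $t$.

We call $M=M(D)$ a \emph{Mikhlin multiplier} if $|\partial^\alpha M(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$. Write $\ad_VP=[V,P]$.

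\begin{lemma}\label{lemcomm}
Let $M$ be a Mikhlin multiplier, let $V_1,\dots,V_k$ be smooth vector fields with bounded derivatives of all orders $j\ge0$, and let $1<p<\infty$. Then $\ad_{V_1}\cdots\ad_{V_k}M$ is bounded on $L^p$. Its norm is at most $C\prod_i\|V_i\|_{C^N}$, where $N=N(k,p)$ and $C$ depends on $k$, $p$ and finitely many $C_\alpha$.
\end{lemma}

We use it through the identity
\begin{equation}\label{leib}
V_1\cdots V_kP=\sum_{I\subset\{1,\dots,k\}}(\ad_{V_I}P)\,V_{I^c},
\end{equation}
in which the products over $I$ and $I^c$ are taken in increasing order.

\begin{lemma}\label{lemconj}
Let $h,h'\in t\cB$ with $h-h'\in t^m\cB$, and let $P$ be $\cU$ or $t\Lambda^\gamma$. Then $P^h\cA\subset\cA$ and $(P^h-P^{h'})\cA\subset t^m\cA$.
\end{lemma}

\begin{proof}
First let $P$ be a Mikhlin multiplier, possibly depending on $t$ with uniform bounds. The push-forwards by $\Phi_h$ of the letters of a word have uniformly bounded derivatives. Hence \eqref{leib} and Lemma \ref{lemcomm} give $P^h\cA\subset\cA$. For $h_\lambda=h'+\lambda(h-h')$ we have
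$$
\partial_\lambda P^{h_\lambda}=[V,P]^{h_\lambda},\qquad V=(h-h')X\in t^m\cB.
$$
The same argument applied to $[V,P]$, followed by integration in $\lambda$, gives the second inclusion.

Next, $t\Lambda^\gamma=M_t(D)(1-w^2\Delta)$, where $M_t(\xi)=|w\xi|^\gamma/(1+|w\xi|^2)$ is a Mikhlin multiplier uniformly in $t$. The operator $(1-w^2\Delta)^h$ is a polynomial in $w\nabla$ with coefficients in $\cB$. These coefficients change by elements of $t^m\cB$ when $h$ is replaced by $h'$. This gives the remaining case.
\end{proof}

\begin{lemma}\label{lemduh}
We have $G(t)*\theta_0\in\cA$. If $g\in t^m\cA$ and $m\ge0$, then $\int_0^tG(t-s)*g(s)\,ds\in t^{m+1}\cA$.
\end{lemma}

\begin{proof}
By commuting letters, it suffices to consider words $Z(w\partial)^\alpha$, where $Z$ is a product of elements of $\cV$. We have $Z\theta_0\in L^p$ for every such $Z$. For $0\le s\le t/2$, the operator $(w(t)\partial)^\alpha G(t-s)*$ is a Mikhlin multiplier with uniform bounds. For $t/2\le s\le t$, so is $G(t-s)*$, and we place $(w(t)\partial)^\alpha$ on $g(s)$, using $w(t)\le Cw(s)$. Both claims now follow from \eqref{leib} and Lemma \ref{lemcomm}.
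\end{proof}

The next lemma says that the normal velocity is one derivative better than the tangential velocity.

\begin{lemma}\label{lemdiv}
Let $v\in\cA$ be a vector field with $\dv v\in\cA$, and let $v_\Gamma=(v\cdot n)|_\Gamma$. Then $v_\Gamma\in\cB$, $\nabla(v\cdot X)\in\cA$, and $(v-v_\Gamma X)\cdot\nabla$ maps $\cA$ into $\cA$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{point}. The identity
$$
X\cdot\nabla(v\cdot X)=\dv v-\sum_iZ_iv_i+v\cdot(X\cdot\nabla X)
$$
and the definition of $Z_i$ give the second. For the third, write
$$
(v-v_\Gamma X)\cdot\nabla f=\sum_iv_iZ_if+B\,dX\cdot\nabla f,
$$
where, in $\{|d|<3r\}$,
$$
B(x)=\int_0^1n(\pi x)\cdot\nabla(v\cdot X)\big(\pi x+\lambda d(x)n(\pi x)\big)\,d\lambda .
$$
In normal coordinates, this average commutes with tangential derivatives and with $d\partial_d$, while $w\partial_d$ only produces a factor $\lambda$. By \eqref{point}, $|WB|\le Ct^{-\epsilon}$ on the support of $X$ for every word $W$. The claim follows.
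\end{proof}

Finally, we need two weighted estimates. For $h\in t\cB$ put
\begin{equation}\label{ellq}
\ell=\ell_0\circ\Phi_h^{-1},\qquad q=1+t\ell^{-1-\gamma},\qquad
\zeta=(D\Phi_h^{-T}X)\circ\Phi_h^{-1}.
\end{equation}
The function $\ell$ is the distance to the moving curve $\Phi_h(\Gamma)$, truncated above and below, and $\zeta$ is normal to this curve. Both are Lipschitz uniformly in $t$, and $\zeta$ is supported in $\operatorname{supp}X$. Since $w\le\ell\le2$, and since $q\ge(t\ell^{-1-\gamma})^a$, we have
\begin{equation}\label{lq}
t^a\le\ell q\le3.
\end{equation}

\begin{lemma}\label{lemweight}
For every $\epsilon>0$ and $\phi\in L^2$,
\begin{align}
\|\ell^{1/2}\cU\phi\|_{L^2}&\le Ct^{-\epsilon}\|\ell^{1/2}\phi\|_{L^2},\label{w1}\\
\Big|\int\phi\,\zeta\cdot\cU\phi\,dx\Big|&\le Ct^{-\epsilon}\|\ell^{1/2}\phi\|_{L^2}^2.\label{w2}
\end{align}
\end{lemma}

\section{Approximate solutions}\label{approx}

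For a function $\bar\theta$ we write $\bar u=\cU\bar\theta$ and denote its residual by
$$
F=\bar\theta_t+\bar u\cdot\nabla\bar\theta+\Lambda^\gamma\bar\theta.
$$
Put $f_0=G(t)*\theta_0$.

\begin{proposition}\label{propapp}
For each integer $k\ge1$ there are $h\in t\cB$ and $f\in f_0+t\cA$ with the following properties. The function $\bar\theta=f\circ\Phi_h^{-1}$ belongs to $C^1((0,1];H^m)$ for every $m$, it tends to $\theta_0$ in $L^2$ as $t\to0$, and
$$
F\circ\Phi_h\in t^{k-1/\gamma}\cA .
$$
\end{proposition}

\begin{proof}
For $f\in\cA$ and $h\in t\cB$, let
$$
v[f,h]=D\Phi_h^{-1}\,\cU^hf.
$$
This is the pull-back of the divergence free field $\bar u$. Hence
\begin{equation}\label{piola}
\dv v=-v\cdot\nabla\log\det D\Phi_h.
\end{equation}
By Lemma \ref{lemconj}, both $v$ and $\dv v$ are in $\cA$. Define $V[f,h]=v_\Gamma$ and
$$
N[f,h]=-(v-v_\Gamma X)\cdot\nabla f-\big((\Lambda^\gamma)^h-\Lambda^\gamma\big)f.
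$$
Lemmas \ref{lemconj} and \ref{lemdiv} give $V\in\cB$ and $N\in\cA$. By \eqref{inv}, we have $D\Phi_h^{-1}\partial_t\Phi_h=h_tX$. The chain rule therefore yields
\begin{equation}\label{resid}
F\circ\Phi_h=f_t+\Lambda^\gamma f-N[f,h]+\big(V[f,h]-h_t\big)X\cdot\nabla f.
\end{equation}

Let $(f',h')$ be a second pair, with $f-f'\in t^m\cA$ and $h-h'\in t^m\cB$. By Lemma \ref{lemconj} and \eqref{piola}, the difference $v[f,h]-v[f',h']$ and its divergence are in $t^m\cA$. Lemma \ref{lemdiv}, applied to this difference, gives
\begin{equation}\label{lip1}
V[f,h]-V[f',h']\in t^m\cB.
\end{equation}
It also shows that the transport terms in $N[f,h]$ and $N[f',h']$ differ by an element of $t^m\cA$. The dissipative terms differ by
$$
\big((\Lambda^\gamma)^h-(\Lambda^\gamma)^{h'}\big)f+\big((\Lambda^\gamma)^{h'}-\Lambda^\gamma\big)(f-f').
$$
By Lemma \ref{lemconj} again, we conclude that
\begin{equation}\label{lip2}
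N[f,h]-N[f',h']\in t^m\cA\quad\text{if, in addition, }h-h'\in t^{m+1}\cB.
\end{equation}

Because of the extra power in \eqref{lip2}, we update the curve before the profile. Starting from $f_0$ and $h_0=0$, set
\begin{align*}
h_{k+1}(t)&=\int_0^tV[f_k,h_k](s)\,ds,\\
f_{k+1}(t)&=f_0(t)+\int_0^tG(t-s)*N[f_k,h_{k+1}](s)\,ds.
\end{align*}
We claim that
$$
h_k-h_{k-1}\in t^k\cB,\qquad f_k-f_{k-1}\in t^k\cA.
$$
For $k=1$ this follows from Lemma \ref{lemduh}. If it holds for $k$, then \eqref{lip1} gives $h_{k+1}-h_k\in t^{k+1}\cB$. Now \eqref{lip2} and Lemma \ref{lemduh} give $f_{k+1}-f_k\in t^{k+1}\cA$.

Take $(f,h)=(f_k,h_k)$. These functions are $C^1$ in $t>0$, and \eqref{resid} becomes
\begin{align*}
F\circ\Phi_h={}&N[f_{k-1},h_k]-N[f_k,h_k]\\
&+\big(V[f_k,h_k]-V[f_{k-1},h_{k-1}]\big)X\cdot\nabla f_k.
\end{align*}
Since $\nabla f_k\in w^{-1}\cA$, the right side is in $t^{k-1/\gamma}\cA$. Finally, $f\to\theta_0$ in $L^2$ and $\Phi_h\to\mathrm{id}$ in $C^1$ as $t\to0$.
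\end{proof}

We now isolate the properties needed for stability. Fix once and for all
$$
\epsilon_1=(1-a)/3,\qquad b=a+2\epsilon_1<1.
$$
Let $\bar\theta\in C^1((0,T];H^3)$ be bounded in $L^2\cap L^\infty$ and tend to $\theta_0$ in $L^2$ as $t\to0$. We call $\bar\theta$ a \emph{monotone front} if there are $h\in t\cB$ and constants $\lambda,C>0$ such that, in the notation \eqref{ellq},
\begin{gather}
C^{-1}q\le\lambda+X\cdot\nabla\bar\theta\le Cq,\label{F1}\\
|\nabla\bar\theta-(X\cdot\nabla\bar\theta)\zeta|\le Ct^{-\epsilon_1},\label{F2}\\
|\bar u|+\ell|\nabla\bar u|+|\nabla(\bar u\cdot\zeta)|\le Ct^{-\epsilon_1}.\label{F3}
\end{gather}

\begin{lemma}\label{lemfront}
The function $\bar\theta$ of Proposition \ref{propapp} is a monotone front on some interval $(0,T]$. The same is true of $\bar\theta+\phi$ if $\phi$ is $C^1$ in time with values in $H^3$ and $\|\phi(t)\|_{H^3}\le t$.
\end{lemma}

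\begin{proof}
We use the bounds $G(t,x)\sim t(w+|x|)^{-2-\gamma}$ of \cite{bg}. Let $q_0=1+t\ell_0^{-1-\gamma}$. By \eqref{grad0},
$$
\nabla f_0(x)=\int_\Gamma G(t,x-y)J(y)n(y)\,dy+O(1),
$$
so that $|\nabla f_0|\le Cq_0$. Suppose that $|d(x)|\le r$. The part of $\Gamma$ with $|y-\pi x|\le r$ contributes at least $ct\ell_0^{-1-\gamma}$ to $X\cdot\nabla f_0(x)$, because $J\ge c$ and $n(y)\cdot n(\pi x)\ge1/2$ there. The rest of $\Gamma$ contributes $O(t)$. Elsewhere $q_0\le C$. Hence, for a large constant $\lambda$,
$$
C^{-1}q_0\le\lambda+X\cdot\nabla f_0\le Cq_0\quad\text{in }\bR^2.
$$
By \eqref{point} and \eqref{lq},
$$
|\nabla(f-f_0)|\le Ct^{1-\epsilon_1}\ell_0^{-1}\le Ct^{2\epsilon_1}q_0.
$$
Also $X\cdot\nabla\bar\theta=(X\cdot\nabla f)\circ\Phi_h^{-1}$ by \eqref{inv}. This proves \eqref{F1} for small $T$.

Next, $\nabla f-(X\cdot\nabla f)X=(Z_1f,Z_2f)\in\cA$. Multiplying by $D\Phi_h^{-T}$ gives \eqref{F2}. We have $\bar u\circ\Phi_h\in\cA$ and $(\bar u\cdot\zeta)\circ\Phi_h=v\cdot X$, so \eqref{F3} follows from \eqref{point} and Lemma \ref{lemdiv}. The bounds in $L^2\cap L^\infty$ follow from $f-f_0\in t\cA$.

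For the last assertion, note that $\|\phi\|_{W^{1,\infty}}+\|\cU\phi\|_{W^{1,\infty}}\le Ct$ and $q\ge1$.
\end{proof}

\section{A stability estimate}\label{stab}

The following estimate is the main step of the paper.

\begin{proposition}\label{propstab}
Let $\bar\theta$ be a monotone front on $(0,T]$ with residual $F$, and set $\bar\theta(0)=\theta_0$. Let $0\le t_0<T$, and let $\theta$ be an entropy solution on $(t_0,T)$ with datum $\theta(t_0)$. Put
$$
\mu(t)=\|\theta(t_0)-\bar\theta(t_0)\|_{L^2}^2+\int_{t_0}^t\|F(s)\|_{H^2}^2\,ds.
$$
Then, for almost every $t\in(t_0,T)$ with $\mu(t)\le1$,
\begin{equation}\label{stabest}
\|\theta(t)-\bar\theta(t)\|_{L^2}^4\le C\mu(t)^{\exp(-Ct^{1-b})}.
\end{equation}
The constant depends on the constants of the front and on a bound for $\theta$ in $L^\infty_t(L^2\cap L^\infty)$, but not on $t_0$.
\end{proposition}

\begin{proof}
Let $\phi=\theta-\bar\theta$. We compare $\theta$ with the family
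$$
\bar\theta_s=\bar\theta\circ\Psi_s+\lambda s,\qquad s\in\bR.
$$
By \eqref{F1},
\begin{equation}\label{Q}
Q(s,x):=\partial_s\bar\theta_s(x)=(\lambda+X\cdot\nabla\bar\theta)(\Psi_sx)\sim q(\Psi_sx)\ge1.
\end{equation}
Hence there is a unique $\sigma=\sigma(t,x)$ with $\bar\theta_\sigma(x)=\theta(x)$, and $|\sigma|\le C|\phi|\le C$. Only a bounded range of $s$ will therefore occur. On this range,
$$
|\Psi_sx-x|+|D\Psi_s-I|\le C|s|.
$$
We have $\phi=\int_0^\sigma Q\,ds$. Define
$$
\eta=\int_0^\sigma sQ\,ds=\int_0^\sigma(\theta-\bar\theta_s)\,ds\ge0,\qquad\cE(t)=\int\eta\,dx .
$$
Equivalently,
\begin{equation}\label{layer}
\cE=\int_0^\infty\|(\theta-\bar\theta_s)_+\|_{L^1}\,ds+\int_{-\infty}^0\|(\bar\theta_s-\theta)_+\|_{L^1}\,ds.
\end{equation}

\textit{Pointwise bounds.} We claim that
\begin{gather}
\sigma^2\le C\eta,\qquad\eta\le C\phi^2,\qquad\ell\phi^2\le C\eta,\label{p1}\\
|\sigma|\le C(t^{-a}\ell\eta)^{1/2}+Ct^{-a}\eta.\label{p2}
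\end{gather}
The first two follow from $Q\ge c$ and $\eta\le|\sigma||\phi|$.

For the third, split the integral $\phi=\int_0^\sigma Q\,ds$ at $|s|=c\ell(x)$, with $c$ small. On the inner part, $Q\le C/\ell(x)$ by \eqref{lq} and the Lipschitz bound for $\ell$. If $0\le Q\le Q_*$ on $[0,S]$, then
$$
\Big(\int_0^SQ\,ds\Big)^2\le2Q_*\int_0^SsQ\,ds.
$$
So the square of the inner part is at most $C\eta/\ell$. The outer part is bounded in absolute value both by $C\eta/\ell$ and by $|\phi|\le C$, so its square is also at most $C\eta/\ell$.

Finally, \eqref{lq} gives $Q(s,x)\ge ct^a/(\ell(x)+|\sigma|)$ for $|s|\le|\sigma|$. Thus $\eta\ge ct^a\sigma^2/(\ell+|\sigma|)$, which implies \eqref{p2}.

\textit{The differential inequality.} Apply \eqref{entropy} with $g=\bar\theta\circ\Psi_s$. Let $\beta$ approximate $(z-\lambda s)_+$ if $s>0$, and $(\lambda s-z)_+$ if $s<0$, with $\beta'$ supported where the limit is positive. Pass to the limit by dominated convergence, and integrate in $s$. By \eqref{layer}, we obtain in the sense of distributions
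$$
\frac{d\cE}{dt}\le-\iint_0^{\sigma}(\partial_t+u\cdot\nabla+\Lambda^\gamma)(\bar\theta\circ\Psi_s)\,ds\,dx.
$$
Here the inner integral runs from $0$ to $\sigma(x)$. Fubini's theorem applies because $\sigma\in L^2$ and, outside a bounded set, the integrand is the sum of an $L^2$ function independent of $s$ and a term whose $L^2$ norm is $O(|s|)$.

With $y=\Psi_sx$, we have
$$
(\partial_t+\bar u\cdot\nabla+\Lambda^\gamma)(\bar\theta\circ\Psi_s)(x)=F(y)+E_s(x)+E'_s(x),
$$
where
\begin{align*}
E_s(x)&=\nabla\bar\theta(y)\cdot\big(D\Psi_s(x)\bar u(x)-\bar u(y)\big),\\
E_s'(x)&=\Lambda^\gamma(\bar\theta\circ\Psi_s)(x)-(\Lambda^\gamma\bar\theta)(y).
\end{align*}
Since $u=\bar u+\cU\phi$, it follows that $d\cE/dt\le|I_1|+|I_2|+|I_3|$, where
\begin{gather*}
I_1=\iint_0^\sigma F\circ\Psi_s\,ds\,dx,\qquad
I_2=\iint_0^\sigma(E_s+E_s')\,ds\,dx,\\
I_3=\int\cU\phi\cdot\int_0^\sigma\nabla(\bar\theta\circ\Psi_s)\,ds\,dx.
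\end{gather*}
We note that \eqref{F1}, \eqref{F2} and \eqref{lq} give
\begin{equation}\label{gradb}
|\nabla\bar\theta|\le Ct^{-\epsilon_1}q\le Ct^{-\epsilon_1}\ell^{-1}.
\end{equation}

\textit{Estimate of $I_1$.} The map $\Psi_s$ is the identity outside a bounded set. By \eqref{p1},
$$
|I_1|\le C(\|F\|_{L^2}+\|F\|_{L^\infty})\|\sigma\|_{L^2}\le\cE+C\|F\|_{H^2}^2.
$$

\textit{Estimate of $I_2$.} Replacing $D\Psi_s$ by $I$ in $E_s$ costs at most $Ct^{-2\epsilon_1}|s|q(y)$. By \eqref{F1} and \eqref{F2},
$$
\nabla\bar\theta(y)=O(q(y))\,\zeta(y)+O(t^{-\epsilon_1}),
$$
where the first coefficient is a scalar. The Lipschitz bounds for $\bar u\cdot\zeta$ and $\zeta$ give
$$
|\zeta(y)\cdot(\bar u(x)-\bar u(y))|\le Ct^{-\epsilon_1}|s|.
$$
We also have
$$
|\bar u(x)-\bar u(y)|\le Ct^{-\epsilon_1}|s|/\ell(y).
$$
This follows from the gradient bound in \eqref{F3} if $|s|\le c\ell(y)$, and from the bound for $|\bar u|$ otherwise. Since $1/\ell\le t^{-a}q$, we conclude that $|E_s|\le Ct^{-b}|s|q(y)$.

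As $\gamma<1$, the singular integral defining $\Lambda^\gamma$ converges absolutely. A change of variables gives
$$
\Lambda^\gamma(\bar\theta\circ\Psi_s)(x)=c_\gamma\int\frac{\bar\theta(y)-\bar\theta(y')}{|\Psi_{-s}y-\Psi_{-s}y'|^{2+\gamma}}\det D\Psi_{-s}(y')\,dy'.
$$
The kernel here is $(1+O(|s|))|y-y'|^{-2-\gamma}$. We use \eqref{gradb} for $|y-y'|\le c\ell(y)$ and the boundedness of $\bar\theta$ elsewhere, and obtain
$$
|E'_s|\le C|s|\int\frac{|\bar\theta(y)-\bar\theta(y')|}{|y-y'|^{2+\gamma}}\,dy'
\le Ct^{-\epsilon_1}|s|\ell(y)^{-\gamma}\le Ct^{-b}|s|q(y).
$$
By \eqref{Q} and the definition of $\eta$, these bounds give $|I_2|\le Ct^{-b}\cE$.

\textit{Estimate of $I_3$.} By \eqref{F2}, \eqref{Q}, \eqref{gradb} and the Lipschitz bound for $\zeta$,
$$
\nabla(\bar\theta\circ\Psi_s)(x)=D\Psi_s^T\nabla\bar\theta(y)=Q(s,x)\zeta(x)+O\big(t^{-\epsilon_1}(1+|s|Q)\big).
$$
The integral of $Q$ from $0$ to $\sigma$ is exactly $\phi$. Therefore
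$$
|I_3|\le\Big|\int\phi\,\zeta\cdot\cU\phi\,dx\Big|+Ct^{-\epsilon_1}\int|\cU\phi|(|\sigma|+\eta)\,dx.
$$
By \eqref{w2} and \eqref{p1}, the first term is at most $Ct^{-\epsilon_1}\cE$. By \eqref{p2}, the second is at most
$$
Ct^{-\epsilon_1-a/2}\|\ell^{1/2}\cU\phi\|_{L^2}\,\cE^{1/2}+Ct^{-\epsilon_1-a}\int|\cU\phi|\eta\,dx.
$$
The first of these two terms is bounded by $Ct^{-b}\cE$, in view of \eqref{w1} and \eqref{p1}.

For the other, recall that $\phi$ is bounded in $L^2\cap L^\infty$ and that $\eta$ is bounded. For $p\ge2$,
$$
\int|\cU\phi|\eta\,dx\le\|\cU\phi\|_{L^p}\|\eta\|_{L^{p'}}\le Cp\,\cE^{1-1/p}.
$$
Fix a large constant $K\ge1$, so that $\cE\le e^{-2}K$ at all times, and take $p=\log(K/\cE)$. We obtain $|I_3|\le Ct^{-b}\cE\log(K/\cE)$.

\textit{Conclusion.} We have shown that
$$
\frac{d\cE}{dt}\le Ct^{-b}\cE\log\frac K\cE+C\|F\|_{H^2}^2.
$$
The coefficient $t^{-b}$ is integrable, and $\cE\le C\|\phi\|_{L^2}^2$ controls the value at $t_0$. Osgood's lemma \cite[Lemma 3.4]{bcd} yields
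$$
\cE(t)\le C\mu(t)^{\exp(-Ct^{1-b})}.
$$
For $0<\rho\le1$, the set $\{\ell<\rho\}$ has measure at most $C\rho$. So \eqref{p1} gives $\|\phi\|_{L^2}^2\le C\rho+C\cE/\rho$. Taking $\rho=(\cE/K)^{1/2}$, or letting $\rho\to0$ if $\cE=0$, proves \eqref{stabest}.
\end{proof}

\section{Smoothing effect and uniqueness}\label{smooth}

We use the following standard consequence of the energy method. A datum in $\bigcap_mH^m$ generates a solution which stays in every $H^m$ as long as its $H^3$ norm is bounded, and the same persistence holds for each fixed $H^m$, $m\ge3$.

\medskip
\noindent\textbf{Construction of the solution.}
Fix an integer $m\ge5$ and put $B=1+(m+1)/\gamma$. Choose $k$ such that
\begin{equation}\label{kchoice}
(k-B)/2\ge B(1+2m/\gamma)+2,
\end{equation}
and let $\bar\theta$ be given by Proposition \ref{propapp}. Then
$$
\|\bar\theta\|_{H^{m+1}}\le Ct^{-B},\qquad\|F\|_{H^m}\le Ct^{k-B}.
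$$
Below, $T$ is decreased a finite number of times, independently of $\tau$.

For $\tau\in(0,T)$, let $\theta^\tau$ be the smooth solution with $\theta^\tau(\tau)=\bar\theta(\tau)$, and put $\phi=\theta^\tau-\bar\theta$. We work on the largest subinterval of $[\tau,T]$, starting at $\tau$, on which $\|\phi\|_{H^m}\le1$. There $\theta^\tau$ is an entropy solution, bounded in $L^2\cap L^\infty$ uniformly in $\tau$.

We apply Lemma \ref{lemfront} and Proposition \ref{propstab}. For small $T$ we have $\mu(t)\le Ct^{2(k-B)}\le1$, and the exponent in \eqref{stabest} is at least $1/2$. Hence
\begin{equation}\label{L2close}
\|\phi(t)\|_{L^2}^2\le Ct^{(k-B)/2}.
\end{equation}

The difference satisfies
$$
\phi_t+(\bar u+\cU\phi)\cdot\nabla\phi+\cU\phi\cdot\nabla\bar\theta+\Lambda^\gamma\phi=-F.
$$
The usual $H^m$ estimate gives
$$
\frac d{dt}\|\phi\|_{H^m}^2+2\|\Lambda^{\gamma/2}\phi\|_{H^m}^2\le A\|\phi\|_{H^m}^2+\|F\|_{H^m}^2,\qquad A=Ct^{-B}\ge1.
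$$
The coefficient $A$ is far from integrable, but it is only a power of $t$. Splitting the frequencies at $|\xi|^\gamma=A$, we find
$$
A\|\phi\|_{H^m}^2\le\|\Lambda^{\gamma/2}\phi\|_{H^m}^2+CA^{1+2m/\gamma}\|\phi\|_{L^2}^2.
$$
By \eqref{kchoice} and \eqref{L2close}, it follows that $\frac d{dt}\|\phi\|_{H^m}^2\le Ct^2$. For small $T$ this gives $\|\phi(t)\|_{H^m}\le t/2$. By continuity, $\theta^\tau$ exists and satisfies this bound on all of $[\tau,T]$.

On compact subintervals of $(0,T]$, the functions $\theta^\tau$ are bounded in $H^m$ and their time derivatives are bounded in $H^{m-1}$. Along a sequence $\tau\to0$ they converge, weakly in $H^m$ and locally uniformly, to a solution $\theta$ with
\begin{equation}\label{close}
\|\theta(t)-\bar\theta(t)\|_{H^m}\le t,\qquad0<t\le T.
\end{equation}
By the equation and interpolation, $\theta\in C^1((0,T];H^{m-2})$. Also $\theta(t)\to\theta_0$ in $L^2$. Thus $\theta$ is an entropy solution. By Lemma \ref{lemfront}, after decreasing $T$, it is itself a monotone front, with zero residual.

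From now on, $\theta$ and $T$ denote the solution and the time obtained with $m=5$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
Apply Proposition \ref{propstab} with $t_0=0$, taking $\theta$ as the front and $\tilde\theta$ as the entropy solution. Then $\mu=\|\tilde\theta_0-\theta_0\|_{L^2}^2$. This gives \eqref{holder} when $\mu\le1$, and \eqref{holder} is trivial otherwise. The case $\mu=0$ is the uniqueness statement. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}
For each $m\ge5$, the construction gives a solution on an interval $(0,T_m]$, and we may assume $T_m\le T$. By Proposition \ref{propstab}, it coincides there with $\theta$. Persistence of regularity on $[T_m,T]$ shows that $\theta\in C^1((0,T];H^m)$ for every $m$.

It remains to prove the estimates. By \eqref{close} with $m\ge j+2$, it suffices to prove the upper bounds for $\bar\theta=f\circ\Phi_h^{-1}$. We have $\|\nabla f_0\|_{L^1}\le C$ by \eqref{grad0}, and $\|\nabla f_0\|_{L^\infty}\le Cw^{-1}$ by the proof of Lemma \ref{lemfront}. Since
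$$
\nabla^jf_0(t)=\nabla^{j-1}G(t/2)*\nabla f_0(t/2),
$$
it follows that
$$
\|\nabla^jf_0\|_{L^p}\le Cw^{1/p-j},\qquad p=2,\infty,\quad j\ge1.
$$
For $f-f_0\in t\cA$, we use \eqref{point} near $\Gamma$ and the definition of $\cA$ away from $\Gamma$. This gives the same bound with an extra factor $t^{1-\epsilon}$. The chain rule now yields the upper bound in \eqref{rate1}, and \eqref{rate2} for integer $s$. Other values of $s$ follow by interpolation.

On $\Phi_h(\Gamma)$ we have $q=1+w^{-1}$. Hence \eqref{F1} gives $\|\nabla\theta\|_{L^\infty}\ge cw^{-1}$ for small $T$. The lower bound in \eqref{rate1} then follows from
$$
\|\nabla\theta\|_{L^\infty}\le C\|\theta\|_{L^\infty}^{1-1/j}\|\nabla^j\theta\|_{L^\infty}^{1/j}.
$$
Finally, \eqref{profile} holds with $\Phi=\Phi_h$, by \eqref{close} and Proposition \ref{propapp}. \qed

\section{Global well-posedness}\label{global}

We now prove Theorem \ref{thm3}. Let $\theta$ be the solution constructed above with $\cU=\kappa\cR^\perp$. Then $\kappa\theta$ solves the original equation \eqref{qg} with datum $\kappa\theta_0$. The time $T$ and the bound for $\|\theta(T/2)\|_{H^5}$ do not depend on $\kappa\in(0,1]$. Hence
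$$
\|\kappa\theta(T/2)\|_{\dot H^{2-\gamma}}<\epsilon_0\qquad\text{for }\kappa\le\kappa_0,
$$
if $\kappa_0$ is small. Proposition \ref{prop0}, started at time $T/2$, extends $\kappa\theta$ to a smooth solution $\Theta$ for all $t>0$. It is bounded in $L^2\cap L^\infty$, because $H^{2-\gamma}\subset L^\infty$.

Let $\tilde\Theta$ be another entropy solution with the same datum. It equals $\Theta$ on $(0,T)$, by Proposition \ref{propstab} applied to $\tilde\Theta/\kappa$. Taking $\beta(z)=z^2$ and $g=\Theta$ in \eqref{entropy} gives
$$
\frac d{dt}\|\tilde\Theta-\Theta\|_{L^2}^2\le2\|\nabla\Theta\|_{L^\infty}\|\tilde\Theta-\Theta\|_{L^2}^2.
$$
By Gronwall's inequality, the two solutions agree for all later times.

Finally, the scaling \eqref{scaling} with $\lambda=1/L$ preserves entropy solutions and takes the datum $L^{\gamma-1}\theta_0$ to $\theta_0(\cdot/L)$. The assertion about the second family follows by taking $\kappa=L^{\gamma-1}$. \qed

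\section{Commutator estimates}\label{comm}

\noindent\textbf{Proof of Lemma \ref{lemcomm}.}
Write $M=M_0+M_1$, where $M_0$ is supported in $\{|\xi|\le2\}$ and $M_1$ vanishes for $|\xi|\le1$. The symbol $M_1$ belongs to $S^0_{1,0}$. The commutator of a vector field with an operator of this class is again of this class, with bounds linear in finitely many derivatives of the field. Such operators are bounded on $L^p$; see \cite[Chapter VI]{stein}.

For $M_0$, expand the iterated commutator, and use the Leibniz rule to move all derivatives next to $M_0$. The result is a finite sum of operators $c_1\,\partial^\alpha M_0(D)\,c_2$, where $c_1$ and $c_2$ are products of derivatives of the coefficients of the $V_i$. Each $\partial^\alpha M_0(D)$ is a Mikhlin multiplier, and is therefore bounded on $L^p$. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{lemweight}.}
Let $D$ be a disc of radius $\rho$. For $0<s\le1$, the set $D\cap\{\ell<s\}$ has measure at most $Cs\min\{\rho,1\}$. Hence, for $0<\alpha<1$,
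\begin{equation}\label{disc}
\int_D\ell^{-\alpha}\,dx\le C_\alpha\rho^2\min\{\rho,1\}^{-\alpha}.
\end{equation}
Since $\ell$ is bounded and Lipschitz, either $\sup_D\ell\le2\inf_D\ell$ or $\sup_D\ell\le C\min\{\rho,1\}$. Together with \eqref{disc}, this shows that $\ell^\alpha$ is a Muckenhoupt $A_2$ weight, uniformly in $t$. So the Riesz transforms are uniformly bounded on $L^2(\ell^\alpha\,dx)$; see \cite[Chapter V]{stein}. Because $w\le\ell\le2$,
$$
\int\ell|\cU\phi|^2\,dx\le C\int\ell^\alpha\phi^2\,dx\le Cw^{\alpha-1}\int\ell\phi^2\,dx.
$$
Taking $\alpha$ close to $1$ proves \eqref{w1}.

The kernel of $\cU$ is odd and bounded by $C|x|^{-2}$. Symmetrizing, we get
$$
\Big|\int\phi\,\zeta\cdot\cU\phi\,dx\Big|\le C\iint\frac{|\zeta(x)-\zeta(y)|}{|x-y|^2}|\phi(x)||\phi(y)|\,dx\,dy.
$$
Fix a disc $D$ which contains $\operatorname{supp}X$ and outside which $\ell\ge1$, and let $2D$ be its double. By \eqref{disc} and a dyadic decomposition around $x$,
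$$
\int_{2D}\frac{dy}{\ell(y)|x-y|}\le w^{\alpha-1}\int_{2D}\frac{dy}{\ell(y)^\alpha|x-y|}\le Cw^{\alpha-1},\qquad x\in2D.
$$
We use the Lipschitz bound for $\zeta$ and the inequality
$$
2|\phi(x)\phi(y)|\le\phi(x)^2\frac{\ell(x)}{\ell(y)}+\phi(y)^2\frac{\ell(y)}{\ell(x)}.
$$
It follows that the integral over $2D\times2D$ is at most $Cw^{\alpha-1}\|\ell^{1/2}\phi\|_{L^2}^2$.

In the remaining region the integrand vanishes unless one point is in $D$ and the other is outside $2D$. By the Cauchy--Schwarz inequality, this part is at most
$$
C\|\phi\|_{L^1(D)}\|\phi\|_{L^2(\bR^2\setminus2D)}\le C\Big(\int_D\ell^{-1}\,dx\Big)^{1/2}\|\ell^{1/2}\phi\|_{L^2}^2.
$$
Since $\int_D\ell^{-1}\,dx\le Cw^{\alpha-1}$, taking $\alpha$ close to $1$ proves \eqref{w2}. \qed

\end{document}
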